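\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\A{\mathbf{A}}
\def\T{\mathbf{T}}
\def\Tbar{\overline{\T}}
\def\OL{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\Qbar{\overline{\Q}}
\def\Zbar{\overline{\Z}}
\def\rbar{\overline{r}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\gbar{\overline{\g}}
\def\fu{\mathfrak{u}}
\def\ubar{\overline{\fu}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\GSp{\mathrm{GSp}}
\def\Sp{\mathrm{Sp}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Sel{\mathrm{Sel}}
\def\Frob{\mathrm{Frob}}
\def\Art{\mathrm{Art}}
\def\asp{\mathrm{asp}}
\def\diag{\mathrm{diag}}
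\def\ur{\mathrm{ur}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Adjoint Selmer groups of abelian surfaces from one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $A/\Q$ be an abelian surface. If $p$ is prime to the degree of some polarization, then $H^1(A_{\Qbar},\Z_p)$ gives a representation
$$r: G_{\Q} \rightarrow \GSp_4(\Z_p)$$
with multiplier $\varepsilon^{-1}$, where $\varepsilon$ is the cyclotomic character. Let $\asp^0(r)$ be the resulting action on the $10$-dimensional Lie algebra $\mathfrak{sp}_4(\Z_p)$. The conjectures of Bloch and Kato~\cite{BK} express the orders of the groups $H^1_f(\Q,\asp^0(r) \otimes \Q_p/\Z_p)$, for all $p$ at once, in terms of the value at $s=1$ of the adjoint $L$-function. In particular, almost all of these groups ought to be zero.

\medskip

Call $A$ \emph{modular} if its Frobenius polynomials agree, at almost all primes, with the Hecke polynomials of a Siegel cusp form of weight two and trivial character (see \S\ref{sec:coherent}). For $A$ modular and semistable with $\End(A)=\Z$, Calegari, Geraghty and Harris~\cite{CGH} proved the expected vanishing for a set of primes of density one, by way of a modularity lifting theorem in irregular weight. In this paper we give a direct proof of their result, in the following form.

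\begin{theorem} \label{theorem:main}
Let $A/\Q$ be a modular abelian surface with $\End(A_{\Qbar}) = \Z$. Suppose that the prime $p$ satisfies the following conditions.
\begin{enumerate}
\item $p$ exceeds a constant which depends only on $A$.
\item $A$ is ordinary at $p$, and the unit eigenvalues $\alpha,\beta$ of crystalline Frobenius satisfy
$$(\alpha^2-1)(\beta^2-1)(\alpha-\beta)(\alpha\beta-1) \not\equiv 0 \mod p.$$
\end{enumerate}
Then
$$H^1_f(\Q,\asp^0(r) \otimes \Q_p/\Z_p) = 0.$$
The primes which satisfy these conditions, and also $\alpha\beta \not\equiv -1 \bmod p$, have density one.
\end{theorem}

All geometric endomorphisms of a semistable abelian variety over $\Q$ are defined over an unramified extension~\cite{Ribet}, hence over $\Q$. So Theorem~\ref{theorem:main} contains \cite[Theorem~1.1]{CGH}. Two hypotheses made there, semistability and $\alpha\beta \not\equiv -1$, turn out not to be needed for the vanishing.

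The proof compares the numbers $1$ and $2$. Let $q$ be a Taylor--Wiles prime. Its diamond operators form a group $\Delta \simeq (\Z/p)^2$ of rank two. On the other hand, the eigenvalues of $A$ occur no more often in coherent $H^1$ than in $H^0$. This forces $\Delta$ to act non-trivially on the mod~$p$ forms of level $q$ attached to $A$, and so \emph{every} such $q$ supports a first-order deformation of $\rbar$ which is ramified at $q$. If the Selmer group were non-zero, the dual Selmer group would have dimension at least two, and global reciprocity would forbid such a deformation for a suitable $q$.

\section{Relation with modularity lifting}

The argument of~\cite{CGH} proves that a minimal deformation ring is a Hecke algebra, and then passes to tangent spaces. It requires the patching method of~\cite{CG}, the vanishing of localized $H^2$ and $H^3$ at all auxiliary levels, and the local--global compatibility theorem of~\cite{CG2} for torsion classes of irregular weight. None of these is quoted here. We use no deformation rings, and no information about automorphic representations at the bad primes. The one local property at $p$ which we need in irregular weight is proved below, by a short computation and a classical theorem on \emph{elliptic} modular forms mod~$p$.

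What we do quote is foundational: the geometry of Siegel threefolds, Arthur's classification for $\GSp_4$, the Galois representations of characteristic zero forms of regular weight, and Serre's open image theorem. All of these also underlie~\cite{CGH}. They are stated where they are used.

Several of the ideas have precedents. Bounding an adjoint Selmer group by means of classes ramified at auxiliary primes goes back to Flach~\cite{Flach} and, for Taylor--Wiles primes, to Wiles~\cite[Ch.~3]{Wiles}. Wiles's argument, which does not patch, was developed for $\GL_2$ in regular weight by Kisin~\cite{Kisin} and by Khare and Patrikis~\cite{KP}. Closest to our use of a single prime is the discussion of weight one forms by Harris and Venkatesh~\cite[\S4]{HV}, following~\cite{Venkatesh}. Assuming an $R=\T$ theorem, they relate the growth of $H^0$ at level $q$ to the reduction of a Stark unit at $q$. We use this kind of relation to bound the Selmer group instead. Freeness criteria which avoid patching are given in~\cite{BIK,Brochard}, but we do not need freeness.

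The passage to large $p$ in Lemma~\ref{lemma:large} is the observation on which~\cite{CGH} is based. The inequality behind Theorem~\ref{theorem:diamond} is the ``balanced'' property of~\cite{CG,CG2}, and Lemma~\ref{lemma:iwahori} follows Khare and Thorne~\cite{KT}. The use of both unit roots (``doubling''), the Hecke relations in Theorem~\ref{theorem:doubling}, and the idea of applying a theta operator to them come from~\cite{CG,CG2}; a geometric form of doubling is in~\cite[\S5]{BCGP}. Fourier--Jacobi coefficients were used to study filtrations of Siegel forms in~\cite{CCR}. That bad primes impose no condition for large $p$ is an idea of Weston~\cite{Weston}; see also~\cite{BMSW}. The density argument is the one in~\cite{CGH}, which follows Ogus~\cite{Ogus}.

\section{Non-vanishing Theorems}

We need two facts about Siegel modular forms mod~$p$. The first is that the diamond operators at a Taylor--Wiles prime act non-trivially. The second is that, when a form attached to $A$ is moved to high weight, it has non-zero components for both eigenvalues $\alpha$ and $\beta$ of $T_p$.

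\subsection{Coherent Cohomology} \label{sec:coherent}

Let $G = \GSp_4$ be defined by the matrix $\left(\begin{smallmatrix} 0 & 1_2 \\ -1_2 & 0\end{smallmatrix}\right)$, with multiplier $\nu$, diagonal torus $T$ and Weyl group $W$. The cocharacters
$$e_1(x) = \diag(x,x,1,1), \quad e_2(x) = \diag(x,1,1,x), \quad e_3(x) = x\,e_2(x)^{-1}, \quad e_4(x) = x\,e_1(x)^{-1}$$
generate $X_*(T)$, and $W$ is the group of permutations of the $e_i$ preserving the partition $\{1,4\},\{2,3\}$.

A form of weight $\kappa$ and level $K'$ is a holomorphic function $f(Z,g)$ on $\mathcal{H}_2 \times G(\A_f)/K'$ such that
\begin{equation} \label{eq:law}
f(\gamma Z,\gamma g) = \nu(\gamma)^{-3} \det(cZ+d)^{\kappa} f(Z,g), \qquad \gamma = \left(\begin{smallmatrix} a & b \\ c & d\end{smallmatrix}\right) \in G(\Q)^+ .
\end{equation}
Write $[g]$ for the double coset operator of $g$, a sum of right translates. For $\ell$ prime to the level, put
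$$T_\ell = [e_1(\ell)], \qquad R_\ell = \ell\,[e_1(\ell)e_2(\ell)] + (\ell^3+\ell)[\ell], \qquad S_\ell = \ell^3 [\ell].$$
The Hecke polynomial is $X^4 - T_\ell X^3 + R_\ell X^2 - S_\ell T_\ell X + S_\ell^2$. Frobenius elements are geometric unless we say otherwise. At a good prime $\ell$ of $A$ we write
$$\det(X - r(\Frob_\ell)) = X^4 - a_\ell X^3 + b_\ell X^2 - \ell a_\ell X + \ell^2 .$$
(For $\ell = p$, use crystalline Frobenius.) Modularity of $A$ means that, for some $N \ge 3$ divisible by the bad primes, the system of eigenvalues
$$\lambda: (T_\ell,R_\ell,S_\ell) \mapsto (a_\ell,b_\ell,\ell), \qquad \ell \nmid N,$$
occurs in the cusp forms of weight two for the principal congruence subgroup $K \subset G(\widehat{\Z})$ of level $N$. We fix such an $N$.

From now on $p > \max(N,5)$ satisfies condition (2) of Theorem~\ref{theorem:main}. We also take $p$ large enough that $\rbar(G_\Q) = \GSp_4(\F_p)$, as we may by Serre's theorem~\cite{Serre}. Let $k = \F_{p^2}$, let $\OL$ be its ring of Witt vectors, and fix an isomorphism $\Qbar_p \simeq \C$. We regard $\alpha$ and $\beta$ as elements of $k$, where $a_p = \alpha+\beta$ and $b_p = \alpha\beta$.

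For $K' \subset K$ of level prime to $p$, let $X_{K'}$ be a smooth projective toroidal compactification of the Siegel threefold, with boundary $D$ and Hodge line bundle $\omega$. It is defined over $\Z$ with the level inverted. Put
$$\cS_\kappa(K',R) = H^0(X_{K',R},\omega^\kappa(-D)), \qquad H^i(K') = H^i(X_{K',k},\omega^2(-D)).$$
Thus $\cS_\kappa(K',\C)$ is the space of cusp forms. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The cohomology of $\omega^\kappa(-D)$ is independent of the compactification. It carries pullback maps, trace maps and double coset operators away from $p$, which compose by the usual rules (\cite{FC,Lan}, \cite[\S3]{BCGP}). We normalize them to agree with~\eqref{eq:law}.
\item[(F2)] A form $f \in \cS_\kappa(K',\OL[1/p])$ is integral if and only if the Fourier coefficients of $f(\cdot,g)$ lie in $\Zbar_p$ for all $g \in G(\A_f^p)$. It then reduces to zero if and only if they all do~\cite[Ch.~V]{FC}.
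\item[(F3)] For large $\kappa$, we have $\cS_\kappa(K',\OL)/p = \cS_\kappa(K',k)$. Indeed, $\omega$ is ample on the minimal compactification, and the higher direct images of $\OL_X(-D)$ on it vanish~\cite{LS}.
\item[(F4)] There is a classical form $E$ of level one and weight $p-1$ whose Fourier expansion is $1$ mod~$p$~\cite{BN}. It lifts the Hasse invariant. On forms mod~$p$, multiplication by $E$ is injective, preserves Fourier expansions, and commutes with the maps in (F1).
\end{enumerate}

\begin{lemma} \label{lemma:zero}
Let $d_i$ be the dimension of the generalized $\lambda$-eigenspace in $H^i(X_{K,\C},\omega^2(-D))$. Then $d_0 > 0$ and $d_1 \le d_0$.
\end{lemma}

\begin{proof}
We have $d_0 > 0$ by modularity. The kernel of $H^1(\omega^2(-D)) \rightarrow H^1(\omega^2)$ is a quotient of $H^0(D,\omega^2)$. This space embeds in a sum of spaces of elliptic modular forms of weight two, one for each boundary curve of the minimal compactification. Its eigensystems therefore belong to reducible Galois representations (see~\cite[\S3.10]{BCGP}), and $\lambda$ is not among them. By a theorem of Harris~\cite[\S5]{Harris}, the image of the map is a subquotient, as a Hecke module, of
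$$\bigoplus_{\pi} \left(\pi_f^K \otimes H^1_{\bar\partial}(\pi_\infty)\right)^{\oplus m(\pi)} .$$
Here $\pi$ runs over the discrete spectrum, with multiplicities $m(\pi)$, and $H^*_{\bar\partial}$ is the relative Lie algebra cohomology attached to $\omega^2$.

We now apply Arthur's classification~\cite{Arthur,GT}, in the form given in~\cite[\S2.9]{BCGP}. A discrete $\pi$ with the infinitesimal character of weight two either has the eigenvalues of a reducible Galois representation, or transfers to a cuspidal representation $\Pi$ of $\GL_4$. In the second case, the discrete representations with the same transfer and central character are exactly the products of members of the local $L$-packets, and each is cuspidal and has multiplicity one.

The system $\lambda$ falls under the second case, and it determines $\Pi$ and the central character. The archimedean packet contains the holomorphic limit of discrete series of weight two, because $d_0>0$. Its only other member is the generic limit of discrete series. For each of these two, $H^*_{\bar\partial}$ is one-dimensional, and lies in degree $0$ and degree $1$ respectively~\cite[\S3]{BHR}. Summing over the finite parts in the packet gives $d_1 \le \sum \dim \pi_f^K = d_0$.
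\end{proof}

A \emph{Taylor--Wiles prime} is a prime $q \equiv 1 \bmod p$ such that $\rbar(\Frob_q)$ has four distinct eigenvalues $y_i \in \F_p$. We number them so that $y_1y_4 = y_2y_3 = 1$. Fix such a $q$. Let $\m$ be the maximal ideal of $\OL[T_\ell,R_\ell,S_\ell : \ell \nmid Npq]$ defined by $\lambda$ mod~$p$.

\begin{lemma} \label{lemma:large}
If $p$ exceeds a constant depending only on $A$, then $\dim_k H^i(K)_\m = d_i$ for $i = 0,1$. Moreover, every element of $H^0(K)_\m$ lifts to a form in $\cS_2(K,\OL)$ on which the operators at all $\ell \nmid N$, including $p$ and $q$, act by $\lambda$.
\end{lemma}

\begin{proof}
Choose an integer polynomial $t$ in the Hecke operators which vanishes at $\lambda$ and at no other eigensystem of $H^*(X_{K,\C},\omega^2(-D))$. Choose a multiple $N_0$ of $N$, divisible by the primes occurring in $t$, such that the cohomology over $\Z[1/N_0]$ is free and is the direct sum of a part where $t$ is nilpotent and a part where $t$ is invertible. If $p > N_0$, then also $q > N_0$, so $t \in \m$. Cohomology then commutes with reduction mod~$p$, and $H^i(K)_\m$ is the reduction of the nilpotent part. Finally, the Hecke operators act semisimply on cusp forms in characteristic zero.
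\end{proof}

We assume that $p$ is this large. Let $K_0 \subset K$ be the subgroup which is the standard Iwahori at $q$. Let $K_1$ be the kernel of the map given by the diagonal entries mod~$q$,
$$K_0 \rightarrow \Delta := T(\F_q)/\F_q^\times T(\F_q)^p \simeq (\Z/p)^2 .$$
Let $T^+ \subset T(\Q_q)$ be the monoid of elements on which the positive roots take values in $\Z_q$. At levels $K_0$ and $K_1$, the operators $U_t = [t]$ for $t \in T^+$ satisfy $U_tU_{t'} = U_{tt'}$. Those with $t \in T(\Z_q)$ give the action of $\Delta$. Let $\chi$ be the character of $\Lambda = T(\Q_q)/T(\Z_q)$ with $\chi(e_i(q)) = y_i$. Adjoin the $U_t$ to the Hecke algebra, and let $\n$ be the maximal ideal generated by $\m$ and the $U_t - \chi(t)$.

\begin{lemma} \label{lemma:iwahori}
The trace $H^i(K_0)_\n \rightarrow H^i(K)_\m$ is injective for all $i$, and bijective for $i = 0$.
\end{lemma}

\begin{proof}
Since $q = 1$ in $k$, the Iwahori--Matsumoto presentation~\cite{IM} identifies the Iwahori Hecke algebra over $k$ with the group algebra $k[\Lambda \rtimes W]$, and $U_t$ with $t$. Thus $H^i(K_0)_\n$ is the generalized $\chi$-eigenspace of $\Lambda$ on $H^i(K_0)_\m$. Trace followed by pullback is $\sum_{w \in W} w$. The element $w$ carries the generalized eigenspace of $\chi$ to that of $w\chi$, and the characters $w\chi$ are distinct. This proves injectivity.

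For $\mu \in \Lambda$, the double coset $K\mu K$ is the disjoint union of the $K_0 \mu' K$ with $\mu'$ in the $W$-orbit of $\mu$. So, on classes pulled back from level $K$, it acts as the sum of these $\mu'$. Hence the Hecke polynomial at $q$ acts as $\prod (X - e_i(q))$, and $S_q$ acts as $e_1(q)e_4(q)$. Let $0 \ne f \in H^0(K)_\m$. By Lemma~\ref{lemma:large}, these operators act on $f$ by $\prod(X-y_i)$ and by $1$. So the pullback of $f$ has components only for the characters $w\chi$. As it is $W$-invariant, these components are permuted transitively, and the $\chi$-component is non-zero. Thus $H^0(K)_\m$ injects into $H^0(K_0)_\n$, and the dimensions agree.
\end{proof}

\begin{theorem} \label{theorem:diamond}
Let $M = H^0(K_1)_\n$. Then $M^\Delta = H^0(K_0)_\n$ is killed by $\m$, and $M \ne M^\Delta$.
\end{theorem}

\begin{proof}
Use the same cone decomposition at levels $K_0$ and $K_1$. Away from the boundary, $X_{K_1} \rightarrow X_{K_0}$ is an \'etale $\Delta$-cover. Since the level is neat, the inertia groups along the boundary divisors are generated by unipotent elements, and a unipotent element of $K_0$ lies in $K_1$. By purity of the branch locus, the cover is \'etale everywhere. The Hochschild--Serre sequence gives
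$$H^0(K_1)^\Delta = H^0(K_0), \qquad H^1(\Delta,H^0(K_1)) \hookrightarrow H^1(K_0).$$
These maps commute with our Hecke operators, because the two pullbacks of the cover to each Hecke correspondence agree. For $U_t$, this is the remark that conjugation by $t$ does not change diagonal entries.

Localize at $\n$. By Lemmas~\ref{lemma:large} and~\ref{lemma:iwahori}, $M^\Delta$ has dimension $d_0$ and is killed by $\m$, and
$$\dim H^1(\Delta,M) \le d_1 \le d_0.$$
If $\Delta$ acted trivially on $M$, then $H^1(\Delta,M) = \Hom(\Delta,M)$ would have dimension $2d_0 > d_0$.
\end{proof}

\subsection{Fourier Expansions}

We index Fourier coefficients by binary quadratic forms $Q$, viewed as rational symmetric matrices. Congruences in $\Zbar_p$ are taken modulo the maximal ideal.

\begin{lemma} \label{lemma:theta}
Let $F = \sum c(Q) e^{2\pi i \tr QZ}$ be a classical Siegel cusp form of weight $p+1$ for $\Gamma(N')$, with $p \nmid N'$ and $c(Q) \in \Zbar_p$. Suppose that $c(Q) \equiv 0$ whenever $Q$ mod~$p$ has rank two. Then $c(Q) \equiv 0$ whenever $Q$ mod~$p$ has rank one.
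\end{lemma}

\begin{proof}
Let $Q$ have rank one mod~$p$. After a change of variables in $\SL_2(\Z)$, it is one of the forms $Q_n = \left(\begin{smallmatrix} n & s \\ s & m \end{smallmatrix}\right)$, where $s$ and $m$ are fixed and $m$ is a $p$-adic unit. The series
$$h(\tau) = \sum_n c(Q_n)\, e^{2\pi i \tau \det(Q_n)/m}$$
is a component in the theta decomposition of the $m$th Fourier--Jacobi coefficient of $F$. It is therefore an elliptic modular form of weight $p + \frac12$ and level $4mN'^3$, which is prime to $p$~\cite[\S5]{EZ}.

By hypothesis, all exponents occurring in $h$ mod~$p$ are divisible by $p$. So the reduction of $h^2$, a form of weight $2p+1$, is killed by Ramanujan's theta operator. By Katz's theorem~\cite{Katz}, a non-zero form mod~$p$ killed by this operator has filtration divisible by $p$. But the filtration of a non-zero form of weight $2p+1$ is one of $2p+1$, $p+2$ and $3$. Hence $h \equiv 0$.
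\end{proof}

We next recall how the Hecke operators at $p$ act on the Fourier coefficients of a form $f$ of weight $\kappa$ and level prime to $p$. For a pair $x = (Q,g)$ with $g \in G(\A_f^p)$, let $a(x)$ be the coefficient of $f(\cdot,g)$ at $Q$. It vanishes unless $Q$ is $p$-integral, in which case we call $x$ \emph{integral}.

For $u \in \GL_2(\Z[1/p])$ of positive determinant and $\nu \in p^\Z$, put
$$m(u,\nu) = \diag(u,\nu\, {}^tu^{-1}), \qquad x[u,\nu] = (\nu^{-1}\, {}^tuQu,\ m(u,\nu)^{-1}g), \qquad px = x[p,p].$$
This is a right action on pairs, and the quadratic form of $px$ is $pQ$. By~\eqref{eq:law}, right translation by $m(u,\nu) \in G(\Q_p)$ replaces $a(x)$ by
$$\nu^{2\kappa-3} (\det u)^{-\kappa}\, a(x[u,\nu]).$$
In particular $a(x[u,1]) = a(x)$ for $u \in \SL_2(\Z)$. Right translation by $n(B) = \left(\begin{smallmatrix} 1 & B \\ 0 & 1\end{smallmatrix}\right) \in G(\Q_p)$ multiplies $a(x)$ by $\psi(\tr QB)$, where $\psi$ is a character of $\Q_p$ with kernel $\Z_p$.

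In the sums below, $u$ runs over the integer matrices of determinant $p$, modulo $\SL_2(\Z)$ on the right. Taking the image mod~$p$ matches these with the $p+1$ lines in $\F_p^2$. For integral $x$, the pair $x[u,p]$ is integral if and only if the line of $u$ is isotropic for $Q$ mod~$p$. Let $i(x)$ be the number of isotropic lines.

The double coset of $e_1(p)$ has representatives $n(B)m$ with $B$ integral. There are $p^3$ of them with $m = m(p,p)$, there are $p$ with $m = m(u,p)$ for each $u$, and there is one with $m = m(1,p)$. So the coefficient of $T_pf$ at an integral $x$ is
\begin{equation} \label{eq:Tp}
a(px) + p^{\kappa-2} \sum_u a(x[u,p]) + p^{2\kappa-3} a(x[1,p]).
\end{equation}
By (F2), $T_p$ preserves integral forms for $\kappa \ge 2$. For $\kappa > 2$, it acts on coefficients mod~$p$ by the operator $(Ua)(x) = a(px)$.

The double coset of $e_1(p)e_2(p)$ consists of the integral matrices of multiplier $p^2$ and rank one mod~$p$. For each $u$, it has $p^3$ representatives $n(B)m(pu,p^2)$ with $B$ integral, and one representative $m(u,p^2)$. The remaining ones are $n(B/p)m(p,p^2)$, where $B$ runs over the $p^2-1$ symmetric matrices of rank one mod~$p$. The sum of $\psi(\tr QB/p)$ over these $B$ is $p\, i(x) - p - 1$. If $\kappa = 2$ and $S_p f = pf$, then $a(x[p,p^2]) = a(x)$, and the coefficient of $R_pf$ at an integral $x$ is therefore
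\begin{equation} \label{eq:Rp}
\sum_u a((px)[u,p]) + (i(x) - 1 + p)\, a(x) + p \sum_u a(x[u,p^2]).
\end{equation}

\begin{theorem} \label{theorem:doubling}
Let $0 \ne f \in H^0(K)_\m$, and let $\kappa = 2 + j(p-1)$ with $j \ge 1$. Then $E^jf \in \cS_\kappa(K,\OL)/p$ has a non-zero component in the generalized $\alpha$-eigenspace of $T_p$. The same holds for $\beta$.
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $\alpha$. Lift $f$ as in Lemma~\ref{lemma:large}, and let $a$ be the reduction of its coefficients, viewed as a function on integral pairs. Let $\eta(x)$ be the Legendre symbol of $-\det Q$, so that $\eta(x) \equiv i(x)-1 \bmod p$. Then \eqref{eq:Tp} and~\eqref{eq:Rp} give
\begin{align}
(\alpha+\beta)\, a(x) &= a(px) + \sum_u a(x[u,p]), \label{eq:one} \\
\alpha\beta\, a(x) &= \sum_u a((px)[u,p]) + \eta(x) a(x). \label{eq:two}
\end{align}
Comparing~\eqref{eq:one} at $px$ with~\eqref{eq:two}, we find that $(U-\alpha)(U-\beta)a = \eta a$. Since $\eta(px) = 0$, it follows that $U(U-\alpha)(U-\beta)a = 0$. The roots $0,\alpha,\beta$ are distinct, so the $\alpha$-component of $a$ is a non-zero scalar times $U(U-\beta)a$.

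Suppose that this component vanishes. Then $\eta a = -\alpha(U-\beta)a$. Together with~\eqref{eq:one}, this gives
\begin{align}
a(px) &= (\beta - \eta(x)/\alpha)\, a(x), \label{eq:three} \\
\sum_u a(x[u,p]) &= (\alpha + \eta(x)/\alpha)\, a(x). \label{eq:four}
\end{align}
We deduce that $a(x) = 0$ for every integral $x = (Q,g)$, which contradicts (F2).
\begin{enumerate}
\item Suppose that $\eta(x) = -1$. There are no isotropic lines, so the left side of~\eqref{eq:four} is zero. As $\alpha^2 \ne 1$, we get $a(x) = 0$.
\item Suppose that $Q$ has rank one mod~$p$. Lift $\alpha$ and $\beta$ to $\OL$. The form $F = (1 + \alpha(T_p - \beta))(Ef)$ has weight $p+1$, and its coefficients reduce to $(1-\eta)a$. By case (1), they vanish mod~$p$ in rank two. Lemma~\ref{lemma:theta}, applied to $F(\cdot,g)$, gives $a(x) = 0$.
\item Suppose that $\eta(x) = 1$. Choose $u$ whose line is not isotropic, and put $x' = x[u,1]$. The form of $x'$ has rank one mod~$p$. Its unique isotropic line is that of $u' = pu^{-1}$, and $x'[u',p] = px$. So~\eqref{eq:four} at $x'$ and case (2) give $a(px) = \alpha\, a(x') = 0$. As $\alpha\beta \ne 1$, equation~\eqref{eq:three} gives $a(x) = 0$.
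\item Suppose that $Q \equiv 0 \bmod p$. Then $x = p^nx_0$ with $x_0$ as in one of the previous cases, and~\eqref{eq:three} gives $a(x) = 0$. \qedhere
\end{enumerate}
\end{proof}

\section{Proofs}

Write $\g = \asp^0(r)$. A bar denotes reduction mod~$p$, and $h^i$ denotes the dimension of a Galois cohomology group. Since $A$ is ordinary, $r|_{G_{\Q_p}}$ contains an unramified Lagrangian summand $P$ with Frobenius eigenvalues $\alpha$ and $\beta$, and the quotient is $P^\vee(-1)$. Put
$$\fu = \{X \in \g : XP = 0\} \simeq (\Sym^2 P)(1), \qquad L_p = \ker\left(H^1(\Q_p,\gbar) \rightarrow H^1(I_p,\gbar/\ubar)\right).$$
Let $\Sel \subset H^1(\Q,\gbar)$ be the group of classes which are unramified outside $Np$ and lie in $L_p$ at $p$. No condition is imposed at the primes dividing $N$. Let $\Sel(q) \supset \Sel$ be the group obtained by also dropping the condition at $q$.

\begin{lemma} \label{lemma:local}
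\leavevmode
\begin{enumerate}
\item If $\Sel = 0$, then $H^1_f(\Q,\g \otimes \Q_p/\Z_p) = 0$.
\item We have $\dim L_p \le h^0(\Q_p,\gbar) + 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $H^1_f(\Q,\g\otimes\Q_p/\Z_p)$ killed by $p$ is the image of some $c \in H^1(\Q,\gbar)$. It suffices to show that $c \in \Sel$. For a prime $v \nmid N$, put $Y = \g$ if $v \ne p$, and $Y = \g/\fu$ if $v = p$. We must show that $c$ vanishes in $H^1(I_v,\overline{Y})$.

In both cases $H^1_f(\Q_v,Y \otimes \Q_p)$ consists of the unramified classes, and $(Y \otimes \Q_p/\Z_p)^{I_v}$ is divisible. This is clear for $v \ne p$. For $v = p$, the module $Y$ is an extension of $(\Sym^2P)^\vee(-1)$ by $\End(P)$, so the invariants are $\End(P) \otimes \Q_p/\Z_p$. Moreover $D_{\mathrm{dR}}/\mathrm{Fil}^0$ vanishes for $Y \otimes \Q_p$, so $H^1_f$ has dimension $h^0$ by~\cite[Cor.~3.8.4]{BK}, and equals its subspace $H^1_{\ur}$.

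By the first property, $c$ vanishes in $H^1(I_v,Y \otimes \Q_p/\Z_p)$. By the second, $H^1(I_v,\overline{Y})$ injects into that group.

(2) The group $L_p$ is the preimage of $H^1_\ur(\Q_p,\gbar/\ubar)$, which has dimension $h^0(\gbar/\ubar)$. The long exact sequence and the local Euler characteristic formula give
$$\dim L_p \le h^0(\gbar) + h^1(\ubar) - h^0(\ubar) = h^0(\gbar) + 3 + h^2(\ubar).$$
By local duality $h^2(\ubar) = h^0((\Sym^2\overline{P})^\vee)$. This is zero, because none of $\alpha^2$, $\alpha\beta$, $\beta^2$ is $1$.
\end{proof}

We shall use the Galois representations of forms of regular weight; see~\cite[\S3]{Mok} and~\cite[\S2.7]{BCGP}. Let $\pi$ be a cuspidal representation generated by a form of weight $\kappa \ge 3$, with $S_\ell = \ell^{2\kappa-3}$ for almost all $\ell$. There is a semisimple representation $r_\pi: G_\Q \rightarrow \GL_4(\Qbar_p)$, with $r_\pi \simeq r_\pi^\vee \otimes \varepsilon^{3-2\kappa}$, which at each $\ell \ne p$ prime to the level is unramified and has Frobenius polynomial equal to the Hecke polynomial. When $r_\pi$ is irreducible, it also has the following properties.
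\begin{enumerate}
\item[(G1)] If $\pi_p$ is unramified, then $r_\pi$ is crystalline at $p$ with Hodge--Tate weights $0$, $\kappa-2$, $\kappa-1$, $2\kappa-3$. The trace of crystalline Frobenius is the eigenvalue of $T_p$.
\item[(G2)] If $q \ne p$ and $\pi_q$ is a constituent of the normalized induction of a character $\theta$ of $T(\Q_q)$, then the restriction of $r_\pi$ to the Weil group at $q$ has semisimplification
$$\bigoplus_{i=1}^4 \left((\theta \circ e_i)\,|\cdot|^{-3/2}\right) \circ \Art^{-1}.$$
\end{enumerate}
Here $\varepsilon^{-1}$ has Hodge--Tate weight $1$, and $\Art$ sends uniformizers to geometric Frobenius elements.

\begin{theorem} \label{theorem:ramified}
For every Taylor--Wiles prime $q$, we have $\Sel(q) \ne \Sel$.
\end{theorem}

\begin{proof}
Choose $\kappa = 2 + j(p-1) > 2$ so that (F3) holds for $K$, $K_0$ and $K_1$. Put $\cS = \cS_\kappa(K_1,\OL)_\n$. Multiplication by $E^j$ embeds $M = H^0(K_1)_\n$ in $\cS/p$. Let $\T \subset \End(\cS)$ be the $\OL$-algebra generated by the $T_\ell,R_\ell,S_\ell$ for $\ell \nmid Npq$. It is local, reduced, and finite flat over $\OL$. Let $\Tbar$ be its image in $\End(M)$. This is a local $k$-algebra with residue field $k$, and we call its maximal ideal $\fa$.

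If $\pi$ contributes to $\cS$, then $S_\ell$ acts on it by $\ell^{2\kappa-3}$ times a Dirichlet character. This character has conductor dividing $N$, since $K_1$ contains the scalars $\Z_q^\times$, and it has trivial reduction. As $p > N$, it is trivial. Each $r_\pi$ reduces to the absolutely irreducible representation $\rbar$. By Carayol's theorem~\cite{Carayol}, the $r_\pi$ are the specializations of a lift
$$\rho: G_\Q \rightarrow \GL_4(\T)$$
of $\rbar$, which is unramified outside $Npq$ and satisfies $\rho \simeq \rho^\vee \otimes \varepsilon^{3-2\kappa}$.

\medskip
\emph{Step 1: $I_p$ acts trivially on a free direct summand of $\Tbar^4$ which lifts $P \otimes k$.}
Choose a Frobenius lift $\phi \in G_{\Q_p}$ with $\overline{\varepsilon}(\phi)^{-1} \notin \{\alpha^2,\alpha\beta,\beta^2\}$. Then $\rbar(\phi)$ has distinct eigenvalues, and by Hensel's lemma $\T^4$ is a direct sum of four eigenlines of $\rho(\phi)$. Let $P_\alpha$ and $P_\beta$ be those whose eigenvalues lift $\alpha$ and $\beta$.

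Let $\cS_\alpha$ be the summand of $\cS$ on which the eigenvalues of $T_p$ lift $\alpha$, and let $\T_\alpha$ be the image of $\T$ in $\End(\cS_\alpha)$. We claim that $M \rightarrow \cS_\alpha/p$ is injective. Otherwise its kernel, being stable under the $p$-group $\Delta$, contains a non-zero element of $M^\Delta = H^0(K_0)_\n$. By Lemma~\ref{lemma:iwahori}, the trace $f \in H^0(K)_\m$ of this element is non-zero. But the trace commutes with $E^j$ and $T_p$, so $E^jf$ has no $\alpha$-component. This contradicts Theorem~\ref{theorem:doubling}. The claim follows, and shows that $\T \rightarrow \Tbar$ factors through $\T_\alpha$.

Let $\pi$ contribute to $\cS_\alpha$. By (G1) and weak admissibility, the eigenvalues of crystalline Frobenius are integral, and at most one is a unit. Their sum lifts $\alpha$, so exactly one is a unit, and it lifts $\alpha$. Its eigenline is weakly admissible of weight zero. This gives an unramified line in $r_\pi|_{G_{\Q_p}}$ on which $\phi$ acts by a lift of $\alpha$, and that line must be the specialization of $P_\alpha$. Since $\T_\alpha$ is reduced and flat, $I_p$ acts trivially on $P_\alpha \otimes \T_\alpha$, and hence on $P_\alpha \otimes \Tbar$. The same holds for $\beta$, so $(P_\alpha \oplus P_\beta) \otimes \Tbar$ is the required summand.

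\medskip
\emph{Step 2: every tangent vector of $\Tbar$ gives a class in $\Sel(q) \otimes k$.}
Push $\rho$ forward along a $k$-algebra map $\Tbar \rightarrow k[\delta]/(\delta^2)$, and write the result as $(1+\delta c)\rbar$. Let $*$ denote the adjoint for the symplectic form. Since $\varepsilon^{3-2\kappa} \equiv \varepsilon^{-1} \bmod p$, self-duality and Schur's lemma show that $c$ is cohomologous to $-c^*$. Replacing $c$ by $(c-c^*)/2$, we may assume that it takes values in $\gbar \otimes k$.

The plane fixed by $I_p$ in Step~1 is isotropic, because the multiplier $\overline{\varepsilon}^{-1}$ is ramified at $p$. After conjugation by an element of $1 + \delta(\gbar \otimes k)$, it equals $P \otimes k[\delta]/(\delta^2)$. Then $c(I_p) \subset \ubar \otimes k$, so the class of $c$ lies in $\Sel(q) \otimes k$.

\medskip
\emph{Step 3: inertia at $q$ gives the diamond operators.}
Fix a Frobenius lift $\phi_q \in G_{\Q_q}$. Let $\mathrm{pr}_i \in \T[\rho(\phi_q)]$ be the projector onto the eigenline whose eigenvalue lifts $y_i$. We claim that, for $\tau \in I_q$ and $z = \Art^{-1}(\tau) \in \Z_q^\times$,
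\begin{equation} \label{eq:diamond}
\tr(\mathrm{pr}_i\, \rho(\tau)) = U_{e_i(z)} \quad \text{in } \End(\cS).
\end{equation}
Both sides are semisimple over $\Qbar_p$, and commute with each other and with all $U_t$. So it suffices to compare them on a common eigenvector of the $U_t$ in $\cS \otimes \Qbar_p$ which belongs to a single $\pi$.

Its $U_t$-eigenvalues lift $\chi(t)$, so they are non-zero. Its image in the Jacquet module of $\pi_q$ is therefore non-zero~\cite[\S4.1]{Casselman}. Hence $\pi_q$ is a constituent of the normalized induction of a character $\theta$ for which $U_t$ acts on the vector by $\delta_B^{-1/2}(t)\theta(t)$, where $\delta_B$ is the modulus character. Now $\delta_B^{1/2}(e_i(q))$ lies in $q^{\frac12 + \Z}$ and $q \equiv 1 \bmod p$, so $q^{3/2}\theta(e_i(q))$ lifts $y_i$. Thus $\mathrm{pr}_i$ selects the $i$th character in (G2), and both sides of~\eqref{eq:diamond} act on the vector by $\theta(e_i(z))$.

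\medskip
\emph{Step 4: conclusion.}
Suppose that $\Sel(q) = \Sel$. Then all the representations in Step~2 are unramified at $q$. The kernels of the maps $\Tbar \rightarrow k[\delta]/(\delta^2)$ intersect in $\fa^2$, so $\rho(I_q)$ is trivial over $\Tbar/\fa^2$. The $e_i(z)$ generate $\Delta$, so by~\eqref{eq:diamond} the group $\Delta$ acts on $M$ through $1 + \fa^2$. With Theorem~\ref{theorem:diamond}, this gives
$$M[\fa^2] \subset M^\Delta \subset M[\fa].$$
The chain $M[\fa] \subset M[\fa^2] \subset \cdots$ is therefore constant. Since $\fa$ is nilpotent, $M = M[\fa^2] = M^\Delta$. This contradicts Theorem~\ref{theorem:diamond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:local}(1), it suffices to show that $\Sel = 0$. The trace form identifies $\gbar$ with its dual. Let $\Sel^\perp \subset H^1(\Q,\gbar(1))$ be the dual Selmer group. Both $\gbar$ and $\gbar(1)$ are absolutely irreducible, so the Greenberg--Wiles formula~\cite[\S2.3]{DDT} reads
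$$\dim \Sel - \dim \Sel^\perp = \sum_{v \mid Np\infty} \left(\dim L_v - h^0(\Q_v,\gbar)\right),$$
where $L_v$ is the local condition at $v$. The term at $p$ is at most $3$ by Lemma~\ref{lemma:local}(2). The term at $\infty$ is $-4$, because complex conjugation has multiplier $-1$ and so has centralizer $\mathfrak{gl}_2$. The term at $\ell \mid N$ is $h^0(\Q_\ell,\gbar(1))$, which vanishes for large $p$ by Lemma~\ref{lemma:primes}(1) below. Hence
$$\dim \Sel^\perp \ge \dim \Sel + 1 .$$

Suppose that $\Sel \ne 0$, and let $\xi_1,\xi_2$ be cocycles representing independent classes of $\Sel^\perp$. The group $G_\Q$ acts on $\gbar(1)$ through $\GSp_4(\F_p)$, whose centre acts by a non-trivial character. So $H^1(\GSp_4(\F_p),\gbar(1)) = 0$, and the $\xi_i$ restrict to independent equivariant homomorphisms on $\ker \rbar$. By absolute irreducibility,
$$(\xi_1,\xi_2): \ker \rbar \rightarrow \gbar(1) \oplus \gbar(1)$$
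is surjective.

Choose $\sigma \in G_\Q$ such that $\rbar(\sigma)$ is a diagonal element of $\Sp_4(\F_p)$ with distinct eigenvalues. This is possible because $p \ge 7$. The space $\gbar(1)/(\sigma-1)$ has dimension two. After multiplying $\sigma$ by an element of $\ker \rbar$, we may assume that $\xi_1(\sigma)$ and $\xi_2(\sigma)$ span it. By Chebotarev's theorem, there is then a Taylor--Wiles prime $q$ such that $\xi_1$ and $\xi_2$ span $H^1_\ur(\Q_q,\gbar(1))$.

Let $c \in \Sel(q)$. The local pairings $\langle c,\xi_i \rangle_v$ sum to zero, and they vanish for $v \ne q$. So $c$ is orthogonal to $H^1_\ur(\Q_q,\gbar(1))$, which means that it is unramified at $q$. Thus $\Sel(q) = \Sel$, contradicting Theorem~\ref{theorem:ramified}.

The assertion about density is Lemma~\ref{lemma:primes}(2).
\end{proof}

We are left with two statements about $A$ alone, in which $p$ varies over all primes.

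\begin{lemma} \label{lemma:primes}
Let $A/\Q$ be an abelian surface with $\End(A_{\Qbar}) = \Z$.
\begin{enumerate}
\item For each prime $\ell$, we have $H^0(\Q_\ell,\gbar(1)) = 0$ for all large $p$.
\item For a set of primes $p$ of density one, $A$ is ordinary at $p$ and
$$(\alpha^2-1)(\beta^2-1)(\alpha-\beta)(\alpha^2\beta^2-1) \not\equiv 0 \mod p.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finite extension $F/\Q_\ell$ over which $A$ has split semistable reduction, and let $s$ be the order of its residue field. It suffices to show that $\Hom_{G_F}(A[p],A[p](1)) = 0$.

By~\cite[Exp.~IX]{SGA7}, $A[p]$ has an increasing filtration with graded pieces $\mu_p^t$, $B[p]$ and $(\Z/p)^t$, where $B$ is the abelian part of the reduction. Moreover, for a suitable $\tau \in I_F$, the map $\tau - 1$ factors through a map $(\Z/p)^t \rightarrow \mu_p^t$ given by the monodromy pairing. That pairing is non-degenerate and independent of $p$, so the map is an isomorphism for large $p$.

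Arithmetic Frobenius acts on the graded pieces with eigenvalues $s$, $w_j$ and $1$, where the $w_j$ are fixed Weil numbers of absolute value $\sqrt{s}$. Let $V \subset A[p]$ be the sum of the generalized eigenspaces of a Frobenius lift for $1$ and the $w_j$. It surjects onto $A[p]/\mu_p^t$, so $A[p] = V + (\tau-1)V$. The eigenvalues on $A[p](1)$ are among $s^2$, $sw_j$ and $s$. For large $p$, none of these is congruent to $1$ or to any $w_i$. So an equivariant map $A[p] \rightarrow A[p](1)$ kills $V$, and hence is zero.

(2) A prime of good reduction which fails the condition divides one of the six integers
$$b_p, \qquad b_p \pm 1, \qquad 1 \pm a_p + b_p, \qquad a_p^2 - 4b_p .$$
Since $|a_p| \le 4\sqrt{p}$ and $|b_p| \le 6p$, that integer equals $np$ for some $|n| \le 40$. Thus $(a_p,b_p,p)$ satisfies one of finitely many non-trivial polynomial equations.

By~\cite{Serre}, we may fix $\ell$ such that the $\ell$-adic representation of $A$ has image $\GSp_4(\Z_\ell)$. The numbers $a_p$, $b_p$, $p$ are the values at $\Frob_p$ of the functions $\tr$, $\tr \wedge^2$, $\nu$, which are algebraically independent on $\GSp_4$. So each equation cuts out a closed, conjugation-invariant subset of $\GSp_4(\Z_\ell)$ of Haar measure zero. By Chebotarev's theorem, the primes whose Frobenius lies in such a subset have density zero.
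\end{proof}

\end{document}
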